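# The Limits of Local Certificates for Long-Run Average Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kordabad, Majumdar, Sathiyanarayana and Soudjani recently asked for a sound and complete proof rule for long-run average costs of countable Markov chains that uses finitely many functions and one-step inequalities. They gave such a rule for irreducible positive recurrent chains. We show that none exists for irreducible null recurrent chains or for irreducible transient chains, even with finite branching and costs in $\{0,1\}$. This holds for two classes of rules, each of which contains theirs: (1) *tame rules*, whose inequalities are semialgebraic or, more generally, definable in an o-minimal structure; and (2) *moment rules*, which are arbitrary except that they read the transition probabilities of each state through finitely many expectations. We also rule out tame rules for almost-sure averages: every sound tame rule fails to prove any positive lower bound for some chain whose average is almost surely $1$. Finally, we show that distribution-valued certificates are sound and complete for almost-sure averages of all countable chains.

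## 1 Introduction

### 1.1 Background and Motivation

Infinite-state probabilistic systems are often verified by *local certificates*. A local certificate is a tuple of real-valued functions on states, subject to inequalities that relate each state to its successors. For several properties of countable Markov chains, such certificates are known to be complete. Examples are positive recurrence [9], recurrence [17], almost-sure termination [14] and $\omega$-regular properties [1].

The *long-run average cost* is a basic quantitative property of a system that runs forever. For a finite irreducible chain with transition matrix $P$ and cost $c$, the average is at least $\rho$ exactly when some function $h$ satisfies the Poisson inequality $\rho+h\le c+Ph$ [20]. On infinite chains this inequality is unsound. The classical remedy is a growth condition on $h$ along trajectories [6], which is not local.

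Kordabad, Majumdar, Sathiyanarayana and Soudjani [11, Problem 1] therefore posed the following problem. Given a countable chain, a cost and a number $\rho$, find conditions on finitely many functions such that:

1. each condition is an inequality in the values at a state, the transition probabilities of that state, and the values at its successors;
2. the conditions imply that the expected long-run average is at least $\rho$ from every state;
3. the functions exist whenever this bound is true.

*Limitations of existing work.* The rule of [11] is sound for every countable chain, but it is shown to be complete only for irreducible positive recurrent chains with integrable cost. This leaves out simple systems, such as the symmetric random walk on $\mathbb Z$ with cost $1$ on the positive integers, whose expected average is $1/2$.

As noted in [11], the average-cost optimality equation can be unsolvable without positive recurrence [7]. That does not exclude a different rule. For termination, ranking supermartingales also fail beyond the positive case, yet a rule with two functions is complete [14]. Two questions remain. (1) Can finitely many functions certify long-run averages beyond positive recurrence? (2) If not, what kind of certificate can?

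### 1.2 Our Contributions

We answer the first question negatively, and the second with infinite-dimensional certificates (Table 1).

The problem does not say in which language the inequalities are written. With no restriction at all, it has a vacuous solution that encodes infinitely many numbers in one real (Remark 6.5). We prove impossibility under either of two mild restrictions. *Tame rules* may use polynomials, exponentials, logarithms, case distinctions and real quantifiers. *Moment rules* may use any operations, but see each row of $P$ only through finitely many expectations. Both may also impose arbitrary global conditions on the certificate.

| Average | Irreducible chains | Finitely many functions | Infinite-dimensional |
|---|---|---|---|
| expected | positive recurrent | complete rule [11] | |
| expected | null recurrent, or transient | no tame rule (Thm. 4.2), no moment rule (Thm. 4.3) | sequences (Prop. 6.4) |
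| almost-sure | null recurrent, or transient | no tame rule (Thm. 5.1) | distributions (Thm. 6.2) |

*Table 1. Sound and complete rules for long-run averages with bounded costs.*

*Ideas behind the lower bounds.* A certificate remains valid if we replace the transition probabilities of a state by any others that pass the test at that state. Consider $n$ states with the same $n$ successors. They carry about $n^2$ probabilities, whereas a certificate with $k$ functions assigns only $2nk$ numbers to these $2n$ states. For tame tests, a dimension count gives a matrix that these numbers cannot determine.

We then build a chain whose average is sensitive to every entry of this matrix. The chain runs through stages, each much longer than all earlier ones together, so that a change inside a stage is visible in the running average. Such long stages make the mean return time infinite, which is why the argument does not apply to positive recurrent chains.

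In summary:

- We show that no tame rule and no moment rule solves the problem of [11]. A sound tame rule with $k$ functions fails already at out-degree $2k+4$, and fails even to approximate the true bound. For moment rules, one fixed chain with average $1$ admits no certificate of any positive bound.
- We prove a corresponding result for tame rules and almost-sure averages. It also shows that finite-dimensional completeness does not extend from $\omega$-regular to one-counter specifications.
- We give distribution-valued certificates that are sound and complete for almost-sure averages, with no recurrence assumption.

## 2 Preliminaries

### 2.1 Markov Chains and Long-Run Averages

We write $[n]=\{1,\dots,n\}$. A *system* $(P,c)$ consists of a stochastic matrix $P$ on a countable set $S$ and a cost $c\colon S\to[0,1]$. The *successors* of $x$ are the states $y$ with $P(x,y)>0$. We assume that they are listed in a fixed order. The *skeleton* of a system consists of $S$, these lists and $c$. It omits the numerical values of the probabilities.

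Let $(X_t)_{t\ge0}$ be the chain, and put

$$A_N=\frac1N\sum_{t<N}c(X_t),\qquad J(x)=\liminf_{N\to\infty}\mathbb E_x[A_N].$$

*Verification problems.* For $\rho\in\mathbb R$, we consider two claims.

- **(E)** $J(x)\ge\rho$ for all $x\in S$.
- **(AS)** $\mathbb P_x[\liminf_N A_N\ge\rho]=1$ for all $x\in S$.

Claim (E) is the one in [11]. Upper bounds reduce to lower bounds by replacing $c$ with $1-c$, so all our results hold for upper bounds too.

We use one consequence of the ergodic theorem [19, Theorem 1.10.2]. In an irreducible chain that is null recurrent or transient, the fraction of time spent in any finite set tends to $0$ almost surely.

### 2.2 O-Minimal Structures

An *o-minimal structure* on the real field is a family of subsets of the spaces $\mathbb R^N$, called *definable*, with the following properties. It contains all semialgebraic sets. It is closed under Boolean operations, products and projections. Its subsets of $\mathbb R$ are finite unions of points and intervals.

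The semialgebraic sets form such a structure, and so do the sets that are first-order definable from polynomials and $\exp$ [23]. A map is definable if its graph is. We need the following facts [8, Chapters 1, 3 and 4].

- **(O1)** First-order formulas over definable sets define definable sets. Definable sets have a dimension, which is monotone under inclusion, is not increased by definable maps, and is unchanged by topological closure. A nonempty, relatively open, definable subset of an affine space of dimension $r$ has dimension $r$.
- **(O2)** Given finitely many definable subsets of $\mathbb R^N$, there is a finite *cell decomposition* of $\mathbb R^N$ such that each of them is a union of cells. It projects to a cell decomposition of each $\mathbb R^j$, $j<N$. The cells of $\mathbb R^{j+1}$ above a cell $C\subseteq\mathbb R^j$ are the graphs of continuous functions $\xi_1<\dots<\xi_r$ on $C$ and the bands that these graphs bound.

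A definable set of deficient dimension misses boxes that are arbitrarily large on a multiplicative scale.

**Lemma 2.1.** *Let $Z\subseteq\mathbb R^N$ be definable with $\dim Z<N$, and let $K\ge1$ and $\eta>0$. There are rationals $\eta>t_1\ge\dots\ge t_N>0$ such that $\prod_j[t_j,Kt_j]$ is disjoint from $Z$.*

*Proof.* Apply (O2) to $Z$ and the coordinate hyperplanes. Let $C_1=(0,g_1)$ be the cell of $\mathbb R$ immediately to the right of $0$. Given an open cell $C_j\subseteq\mathbb R^j$, the set $C_j\times\{0\}$ is a union of cells, so it is one of the graphs above $C_j$. Let $C_{j+1}$ be the band immediately above it:

$$C_{j+1}=\{(t,s)\mid t\in C_j,\ 0<s<g_{j+1}(t)\}.$$

Here $g_{j+1}$ is continuous and positive, or identically $\infty$. The cell $C_N$ is open, so it is not contained in $Z$ and is therefore disjoint from $Z$.

Choose a positive rational $t_1<\eta$ with $Kt_1<g_1$. Suppose that $\prod_{i\le j}[t_i,Kt_i]\subseteq C_j$. This box is compact, so $g_{j+1}$ has a positive lower bound on it. Any sufficiently small positive rational $t_{j+1}\le t_j$ then extends the box inside $C_{j+1}$. ∎

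### 2.3 Local Proof Rules

A *rule* is a class of triples $(P,c,\rho)$, which it is said to *accept*. It is *sound* for a claim if every accepted triple satisfies the claim. It is *complete* on a class of systems if it accepts every triple over that class that satisfies the claim.

Our lower bounds use only finitely branching systems. We therefore constrain rules only on such systems.

**Definition 2.2.** A *tame rule* is given by the following data.

- For all $k,d\ge1$, a *test* $\Phi_{k,d}\subseteq\mathbb R^{k+2}\times(\mathbb R^{k+2})^d$ that is definable in an o-minimal structure.
- A *side condition*, which is an arbitrary predicate on a skeleton, a number $\rho$ and a map $f\colon S\to\mathbb R^k$.

A map $f\colon S\to\mathbb R^k$ is a *certificate* for $(P,c,\rho)$ if it satisfies the side condition and every state $x$, with successors $y_1,\dots,y_d$, passes its test:

$$\Bigl(\rho,\ c(x),\ f(x),\ \bigl(P(x,y_j),\,c(y_j),\,f(y_j)\bigr)_{j\le d}\Bigr)\in\Phi_{k,d}.$$

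The rule accepts the triples that have a certificate for some $k$.

The number $k$ of functions may thus depend on the system. The side condition need not be local, definable or computable.

**Definition 2.3.** A rule is a *moment rule* if, for every accepted finitely branching triple $(P,c,\rho)$, there are finitely many functions $\varphi_1,\dots,\varphi_m\colon S\times S\to\mathbb R$ with the following property. The rule accepts $(P',c,\rho)$ whenever $(P',c)$ has the same skeleton as $(P,c)$ and

$$\sum_yP'(x,y)\varphi_j(x,y)=\sum_yP(x,y)\varphi_j(x,y)\qquad\text{for all }x\in S,\ j\in[m].$$

**Example 2.4.** Drift conditions are typically semialgebraic inequalities in $\rho$, $c(x)$, $f(x)$ and finitely many sums $\sum_yP(x,y)\psi(f(x),f(y))$ with semialgebraic $\psi$. Any rule made of such conditions and a side condition is both a tame rule and a moment rule. This covers Poisson inequalities, supermartingale inequalities and their lexicographic versions [4].

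It also covers the variant condition of [14], which bounds the probability of decreasing a function $U$ away from $0$ on each sublevel set of a function $V$. We add a function $e$ and test $\sum_{y:U(y)<U(x)}P(x,y)\ge e(x)$. The side condition requires $e$ to have a positive infimum on each sublevel set of $V$.

Distinguished states can be marked by indicator functions. Integrality of a component is a side condition. So is well-foundedness, and hence comparisons of countable ordinals are available after embedding them in $\mathbb R$.

The local rule of [11] combines a Poisson inequality, a superharmonic bound $w$, and the rule of [14] applied to the Doob transform by $w$. The transform only inserts the factor $w(y)/w(x)$ into $\psi$, so this rule belongs to both classes. ∎

## 3 Staged Chains and Switches

This section provides the two tools used in our lower bounds. Staged chains make local changes visible in long-run averages. Switches are the places where a tame certificate tolerates such changes.

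### 3.1 Staged Chains

**Definition 3.1.** A *staged chain* consists of disjoint *stages* $i=1,2,\dots$. Stage $i$ is a finite acyclic graph with positive transition probabilities, a root $o_i$ and a sink $z_i$. Each of its states lies on a path from $o_i$ to $z_i$.

From $z_i$, the chain *restarts* at $o_1$ with probability $r_i$, and otherwise moves to $o_{i+1}$. We take either $r_i=1/2$ for all $i$, or $r_i=2^{-i}$ for all $i$.

Let $D_i$ be the largest number of states on a path from $o_i$ to $z_i$, and let $D_0=1$. We require every such path to have at least $4^iD_{i-1}$ states.

A *visit* to stage $i$ is one passage from $o_i$ to $z_i$. We write $\tau_i$ for the first time at $o_i$, and $I_t$ for the stage that contains $X_t$.

**Lemma 3.2.** *Every staged chain has the following properties.*

1. *It is irreducible and finitely branching. It is null recurrent if $r_i=1/2$, and transient if $r_i=2^{-i}$.*
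2. *$\mathbb E_{o_1}[\tau_i]\le2^iD_{i-1}$.*
3. *If $a_i\to0$, then $\frac1N\sum_{t<N}a_{I_t}\to0$ almost surely from every state.*

*Proof.* (1) Irreducibility and finite branching are immediate. For $r_i=1/2$, an excursion from $o_1$ reaches stage $i$ with probability $2^{1-i}$. It therefore ends almost surely, and its mean length is at least $\sum_i2^{1-i}4^i=\infty$. For $r_i=2^{-i}$, the chain never restarts with probability $\prod_i(1-2^{-i})>0$.

(2) Let $m_i$ be the expected number of visits completed before $\tau_i$, so that $m_1=0$. An attempt to reach $o_{i+1}$ consists of going from $o_1$ to $o_i$ and making one visit to stage $i$. Each attempt succeeds independently with probability $1-r_i$. Hence

$$m_{i+1}=\frac{m_i+1}{1-r_i}\le2(m_i+1),$$

which gives $m_i\le2^i-2$. Each visit before $\tau_i$ takes at most $D_{i-1}$ steps.

(3) Any finite number of stages form a finite set, in which the chain spends a vanishing fraction of time. ∎

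### 3.2 Switches

An *$n$-switch* in a system consists of $n$ *middle states* and $n$ *exits*, all of cost $1$. The successors of each middle state are exactly the exits, in the order $1,\dots,n$. The *matrix* $\theta$ of the switch has as its entry $\theta(b,l)>0$ the probability of moving from middle state $b$ to exit $l$.

Suppose that $f$ is a certificate for a tame rule. A strictly positive probability vector $q$ is *admissible* at a middle state if that state still passes its test when its row is replaced by $q$.

*Replacing any collection of rows by admissible ones leaves $f$ a certificate.* Indeed, the skeleton is unchanged, and each test reads only one row.

**Lemma 3.3.** *Fix a tame rule and $k\ge1$, and let $n=2k+4$. There is a definable set $Z_k\subseteq[0,1]^{n\times n}$ with $\dim Z_k<(n-1)^2$ that has the following property. For every certificate $f\colon S\to\mathbb R^k$ and every $n$-switch with matrix $\theta$ in the certified system, there is $M\in Z_k$ such that:*

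1. *$M\ge\theta$ entrywise;*
2. *if $s<M(b,l)$, then some vector $q$ with $q_l>s$ is admissible at $b$.*

*Proof.* For $\rho\in\mathbb R$, $u\in\mathbb R^k$ and $v\in(\mathbb R^k)^n$, let $Q(\rho,u,v)$ be the set of strictly positive probability vectors $q\in\mathbb R^n$ with

$$\bigl(\rho,1,u,(q_l,1,v_l)_{l\le n}\bigr)\in\Phi_{k,n}.$$

Consider the map that sends $(\rho,u_1,\dots,u_n,v)$ to the matrix

$$M(b,l)=\sup\{q_l\mid q\in Q(\rho,u_b,v)\}.$$

Its domain consists of the points where all $n$ sets $Q(\rho,u_b,v)$ are nonempty. By (O1), this map is definable, and its image $Z_k$ has dimension at most $2nk+1=(n-1)^2-2n$.

Given a certificate for the bound $\rho$ and a switch, let $u_b$ be the value of $f$ at middle state $b$, and $v_l$ its value at exit $l$. Then $Q(\rho,u_b,v)$ is the set of vectors admissible at $b$, and it contains the actual row $\theta(b,\cdot)$. The resulting matrix $M$ satisfies both claims. ∎

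## 4 Expected Averages

In this section we solve the problem of [11]. We first describe stages in which the expected average tests a distribution against a family of sets. We then apply this construction to tame rules and to moment rules.

### 4.1 Window Stages

A *window stage* with index $i$ is built as follows.

- The root moves uniformly to one of finitely many middle states.
- Each middle state moves to the exits $1,\dots,n_i$ with positive probabilities. We write $\gamma_i$ for the resulting distribution of the exit, which is the mean of the rows of the middle states.
- Exit $l$ leads into a deterministic path, *ray* $l$, which then leads to the sink.

The rays are determined by a nonempty list $\mathcal T_i=(T_1,\dots,T_m)$ of subsets of $[n_i]$. Each ray consists of $m$ consecutive *windows*, and window $s$ has

$$L_{i,s}=4^i\bigl(D_{i-1}+3+L_{i,1}+\dots+L_{i,s-1}\bigr)$$

states. In window $s$ of ray $l$, the cost is $0$ if $l\in T_s$, and $1$ otherwise. All states outside windows have cost $1$. The length requirement of Definition 3.1 holds because $L_{i,1}\ge4^iD_{i-1}$.

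**Lemma 4.1.** *Consider a staged chain made of window stages.*

1. *$J(o_1)\le1-\limsup_i\max_{T\in\mathcal T_i}\gamma_i(T)$.*
2. *If $\gamma_i(T)=g_i$ for all $i$ and all $T\in\mathcal T_i$, and $g_i\to g$, then $\mathbb E_x[A_N]\to1-g$ for every $x$.*

*Proof.* (1) Start at $o_1$, fix $i$ and $s$, and write $L=L_{i,s}$. The chain first enters window $s$ of stage $i$ at time

$$\sigma=\tau_i+3+L_{i,1}+\dots+L_{i,s-1}.$$

By Lemma 3.2(2), $\mathbb E[\sigma]\le2^{-i}L$. The chain then stays in that window for $L$ steps, on a ray $\ell$ with distribution $\gamma_i$. Thus $\sum_{t<L}c(X_t)\le\sigma+L\cdot\mathbf 1[\ell\notin T_s]$, and so

$$\mathbb E_{o_1}[A_L]\le2^{-i}+1-\gamma_i(T_s).$$

Since $L\ge4^i$, letting $i\to\infty$ proves the claim.

(2) Let $\bar c$ equal $1-g_i$ on the windows of stage $i$, and $1$ outside windows. All paths through a given stage have the same length. Once the chain has reached a root, its stage and its distance from the root of that stage therefore depend only on the restart decisions. The exits are chosen independently of these decisions. It follows that $\mathbb E_x[c(X_t)]=\mathbb E_x[\bar c(X_t)]$ for all sufficiently large $t$.

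Each visit has four steps outside windows, and a complete visit to stage $i$ takes at least $4^i$ steps. Allowing for two incomplete visits, we obtain

$$\sum_{t<N}\bigl|\bar c(X_t)-(1-g)\bigr|\le\sum_{t<N}|g_{I_t}-g|+4\Bigl(2+\sum_{t<N}4^{-I_t}\Bigr).$$

The right-hand side is almost surely $o(N)$ by Lemma 3.2(3). Bounded convergence finishes the proof. ∎

### 4.2 Tame Rules

**Theorem 4.2.** *Consider a tame rule that is sound for (E). There is an irreducible, finitely branching system with rational probabilities and costs in $\{0,1\}$ such that $\mathbb E_x[A_N]\to1/2$ for every $x$, but the rule does not accept $\rho=1/2$. The system can be chosen null recurrent, or transient.*

*Moreover, for each $k$ there are such a system of out-degree at most $2k+4$ and a number $\eta>0$ such that no bound $\rho>1/2-\eta$ has a certificate with $k$ functions.*

*In this last statement, the failure concerns certificates with $k$ functions only.*

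*Proof.* Fix $k$ and let $n=2k+4$. The strictly positive doubly stochastic $n\times n$ matrices form a relatively open subset of a rational affine space of dimension $(n-1)^2$. By (O1) and Lemma 3.3, the closure of $Z_k$ does not contain this set. The difference is relatively open, so it contains a rational matrix $\theta_k$. Choose $\delta_k>0$ such that every matrix in $Z_k$ differs from $\theta_k$ by more than $\delta_k$ in some entry.

Choose a sequence $k(1),k(2),\dots$ in which every positive integer occurs infinitely often. Stage $i$ is the window stage whose middle states and exits form a switch with matrix $\theta_{k(i)}$. Its list $\mathcal T_i$ consists of all sets that contain exactly half of the exits. Since $\theta_{k(i)}$ is doubly stochastic, $\gamma_i$ is uniform. Lemma 4.1(2) gives $\mathbb E_x[A_N]\to1/2$.

Suppose that $f\colon S\to\mathbb R^k$ is a certificate for some bound $\rho$, and again let $n=2k+4$. Consider a stage with $k(i)=k$, and let $M\in Z_k$ be the matrix from Lemma 3.3. As $M\ge\theta_k$, some entry satisfies $M(b,l)>\theta_k(b,l)+\delta_k$. We replace row $b$ by an admissible vector $q$ with $q_l>\theta_k(b,l)+\delta_k$. The new exit distribution $\gamma_i'$ satisfies

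$$a:=\gamma_i'(l)>\frac1n+\frac{\delta_k}{n}.$$

Let $T$ consist of $l$ and the $n/2-1$ most likely other exits. Then

$$\gamma_i'(T)\ge a+\frac{n/2-1}{n-1}(1-a)=\frac12+\frac{n}{2(n-1)}\Bigl(a-\frac1n\Bigr)\ge\frac12+\frac{\delta_k}{2n}.$$

Make this replacement in all the infinitely many stages with $k(i)=k$. The map $f$ is still a certificate for $\rho$. Soundness and Lemma 4.1(1), applied to the modified system, give

$$\rho\le\frac12-\frac{\delta_k}{2n}.$$

Thus $\rho=1/2$ has no certificate for any $k$. For the statement about a fixed $k$, take $k(i)=k$ for all $i$ and $\eta=\delta_k/(2n)$. ∎

### 4.3 Moment Rules

For moment rules we need no definability. A single system defeats all of them, by the largest possible margin.

**Theorem 4.3.** *There is an irreducible, finitely branching system with rational probabilities and costs in $\{0,1\}$ such that $\mathbb E_x[A_N]\to1$ for every $x$, but no moment rule that is sound for (E) accepts any $\rho>0$. The system can be chosen null recurrent, or transient.*

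*Proof.* Let stage $i$ be a window stage with one middle state, which moves uniformly to $n_i=i^2$ exits. Let $\mathcal T_i$ list all sets of $i$ exits. Lemma 4.1(2) applies with $g_i=1/i$, so the expected average tends to $1$.

Suppose that a sound moment rule accepts $\rho$, and take $\varphi_1,\dots,\varphi_m$ as in Definition 2.3. Fix $i>m$, and let $u$ be the uniform row of the middle state of stage $i$. The probability vectors with the same $m$ expectations as $u$ form a nonempty polytope. It is cut out of the nonnegative orthant by $m+1$ linear equations, so it has a vertex $q$ with at most $m+1\le i$ nonzero entries.

Replace $u$ by $(1-1/i)q+(1/i)u$. This row is strictly positive and has the same expectations as $u$. It gives probability at least $1-1/i$ to some $T\in\mathcal T_i$.

After doing this for every $i>m$, we have a system on which the rule still accepts $\rho$. By Lemma 4.1(1), this system has $J(o_1)=0$. Hence $\rho\le0$. ∎

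In both theorems the modified system has the same recurrence type as the original. The conclusions therefore hold even for rules that are only required to be sound on irreducible chains of that type.

## 5 Almost-Sure Averages

Section 4 exploited the dependence of (E) on the exact values of probabilities. Almost-sure claims often depend only on whether a series of probabilities converges, so one might expect them to be easier to certify. We now show that tame rules fail for them too.

**Theorem 5.1.** *Consider a tame rule that is sound for (AS). There is an irreducible, finitely branching system with rational probabilities and costs in $\{0,1\}$ such that $A_N\to1$ almost surely from every state, but the rule accepts no $\rho>0$. The system can be chosen null recurrent, or transient.*

### 5.1 Credit Stages

A *credit stage* with index $i$ has the following parameters: an integer $n\ge2$, positive numbers $t_{b,j}$ for $b\in[n]$ and $2\le j\le n$, a switch matrix $\theta$, and a number $\varepsilon>0$. We require $\sum_b\varepsilon/t_{b,j}<1$ for every $j$. Put $G=2^i$ and $L_i=4^iD_{i-1}$.

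1. The root moves uniformly to one of the *credit paths* $j=2,\dots,n$. Credit path $j$ has $G^{2j-1}L_i$ states.
2. The last state of credit path $j$ moves to middle state $b$ of an $n$-switch with probability $\varepsilon/t_{b,j}$. With the remaining probability it moves to the *recovery path*.
3. The switch has matrix $\theta$. Exit $l$ leads into *debit path* $l$, which has $G^{2l}L_i$ states.
4. Every debit path leads into the recovery path. This path has $G^{2n+1}L_i$ states, the last of which is the sink.

Debit paths have cost $0$, and all other states have cost $1$. Every path through the stage contains the recovery path, so the length requirement holds.

A visit is *bad* if it takes credit path $j$ and an exit $l\ge j$. In a bad visit, the debit path is at least $G$ times as long as the credit path. In any other visit that takes a debit path, the credit path is at least $G$ times as long as the debit path. The probability of a bad visit is

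$$p_i=\frac1{n-1}\sum_{j=2}^n\sum_{b=1}^n\frac{\varepsilon}{t_{b,j}}\sum_{l\ge j}\theta(b,l).\tag{1}$$

**Lemma 5.2.** *Consider a staged chain made of credit stages.*

1. *If $\sum_ip_i<\infty$, then $A_N\to1$ almost surely from every state.*
2. *If $\sum_ip_i=\infty$, then, almost surely from $o_1$, infinitely many visits are bad and $\liminf_NA_N=0$.*

*Proof.* (1) It suffices to start at $o_1$. Every state is reachable from $o_1$ with positive probability, and the event $A_N\to1$ is unaffected by a finite prefix.

Call a visit to stage $i$ *early* if it begins before $\tau_{i+1}$. The $m$-th visit to stage $i$ is early with probability $r_i^{m-1}\le2^{1-m}$. Given that it is early, it is bad with probability $p_i$. The expected total number of early bad visits is therefore at most $2\sum_ip_i$, so there are almost surely finitely many.

Let $Y_N$ be the number of steps of cost $0$ before time $N$. In a completed visit to stage $i$, such steps make up at most a fraction $2^{-i}$, because of the recovery path. The same holds for every initial segment of a visit that is not bad, because of the credit path. Hence

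$$Y_N\le\sum_{t<N}2^{-I_t}+B_N,$$

where $B_N=D_i$ if time $N-1$ lies in a bad visit to stage $i$, and $B_N=0$ otherwise. The sum is $o(N)$ by Lemma 3.2(3).

For all sufficiently large $N$, a bad visit containing time $N-1$ is not early. If it is a visit to stage $i$, the chain has already completed a visit to stage $i+1$, and so $N\ge4^{i+1}D_i$. For each fixed $i_0$ and all large $N$, it follows that

$$B_N/N\le\max\{D_{i_0}/N,\ 4^{-i_0}\}.$$

Thus $B_N=o(N)$, and $A_N=1-Y_N/N\to1$.

(2) By the strong Markov property, the events that the first visit to stage $i$ is bad are independent, with probabilities $p_i$. By the second Borel–Cantelli lemma, infinitely many of them occur. By Lemma 3.2(2), $\sum_i\mathbb E[\tau_i/L_i]\le\sum_i2^{-i}<\infty$, so $\tau_i/L_i\to0$ almost surely.

Consider a bad first visit to stage $i$, with credit path $j$. Let $N$ be the time at which it enters the recovery path. The total cost before time $N$ is at most $\tau_i+3+G^{2j-1}L_i$, while $N\ge G^{2j}L_i$. Therefore

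$$A_N\le\frac{\tau_i+3}{L_i}+2^{-i},$$

which tends to $0$ along these visits. ∎

### 5.2 Choosing the Parameters

*Proof of Theorem 5.1.* We arrange the stages in consecutive finite batches $h=1,2,\dots$. Choose a sequence $k(h)$ in which every positive integer occurs infinitely often. For batch $h$, put

$$n=2k(h)+4,\qquad K=2^hn^3.$$

Let $Z'$ be the projection of $Z_{k(h)}$ onto the entries $(b,l)$ with $l\ge2$. Its dimension is less than $n(n-1)$, which is the number of these entries. Order the entries lexicographically and apply Lemma 2.1. This gives rationals with

$$1/n>t_{b,2}\ge\dots\ge t_{b,n}>0\qquad(b\in[n])$$

such that the box $\prod_{b,l}[t_{b,l},Kt_{b,l}]$ is disjoint from $Z'$.

Set $\theta(b,l)=t_{b,l}$ for $l\ge2$, and $\theta(b,1)=1-\sum_{l\ge2}t_{b,l}>0$. Choose an integer $R$ so large that

$$\varepsilon=\frac{2^{-h}}{n^2R}$$

satisfies $\sum_b\varepsilon/t_{b,j}<1$ for all $j$. Batch $h$ consists of $R$ credit stages with these parameters.

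Since $\sum_{l\ge j}t_{b,l}\le n\,t_{b,j}$, equation (1) gives $p_i\le n^2\varepsilon$. Batch $h$ therefore contributes at most $2^{-h}$ to $\sum_ip_i$. By Lemma 5.2(1), $A_N\to1$ almost surely from every state.

Suppose now that $f\colon S\to\mathbb R^k$ is a certificate for $\rho$. Consider a stage in a batch with $k(h)=k$, and take $M\in Z_k$ from Lemma 3.3. We have $M\ge\theta$, and the projection of $M$ lies outside the box. Hence $M(b,l)>Kt_{b,l}$ for some $b$ and some $l\ge2$.

Replace row $b$ of the switch by an admissible vector $q$ with $q_l>Kt_{b,l}$. The single term of (1) with this $b$, credit path $j=l$ and exit $l$ shows that the new probability of a bad visit satisfies

$$p_i'\ge\frac1n\cdot\frac{\varepsilon}{t_{b,l}}\cdot Kt_{b,l}=\frac1R.$$

Make such a replacement in every stage of every batch with $k(h)=k$. Each of these infinitely many batches then contributes at least $1$ to $\sum_ip_i'$. By Lemma 5.2(2), the modified system has $\liminf_NA_N=0$ almost surely from $o_1$. It still has the certificate $f$, so soundness gives $\rho\le0$. ∎

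### 5.3 One-Counter Specifications

The same construction limits certificates for linear-time specifications. Read the costs $1$, $0$ and $1/2$ as letters $a$, $b$ and $\#$. Let $W$ be the set of infinite words that have only finitely many occurrences of factors $\#a^pb^q\#$ with $q>p$. A deterministic one-counter automaton with a co-Büchi condition recognises $W$.

**Corollary 5.3.** *No tame rule is sound and complete for the claim that $W$ holds almost surely from every state.*

*Proof.* Here $\rho$ plays no role. Given a sound tame rule, build the transient system from the proof of Theorem 5.1. Change the cost of all roots and recovery paths to $1/2$. The switches are unaffected, and the forbidden factors correspond exactly to the bad visits.

Almost surely, only finitely many early visits are bad. There are also only finitely many restarts, so only finitely many visits are not early. Thus $W$ holds almost surely from $o_1$, and hence from every state.

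Any certificate would survive the replacements made in the proof of Theorem 5.1. After those replacements, infinitely many visits are almost surely bad, which contradicts soundness. ∎

## 6 Complete Certificates in Infinite Dimension

We now turn to the second question. For (AS), we use the technique of distribution-valued supermartingales [22, 12], in which a certificate is a prefixed point of a monotone operator in the stochastic order. In [12], the distribution bounds the number of visits to a set. Here it bounds the largest cumulative shortfall of the cost, and the operator is Lindley's recursion [13]. Systems in this section need not be finitely branching.

**Definition 6.1.** Let $\varepsilon>0$ and $d(x)=\rho-\varepsilon-c(x)$. An *$\varepsilon$-deficit supermartingale* assigns to each state $x$ a probability distribution $\mu_x$ on $[0,\infty)$ whose tail function $r(x,u)=\mu_x((u,\infty))$ satisfies

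$$r(x,u)\ \ge\ \sum_yP(x,y)\,r\bigl(y,u-d(x)\bigr)\qquad\text{for all }u\ge0.$$

Note that $r(x,u)=1$ for $u<0$.

**Theorem 6.2.** *Claim (AS) holds if and only if there is a $(1/m)$-deficit supermartingale for every integer $m\ge1$.*

*Proof.* Fix $\varepsilon>0$, and define

$$H_N=\max_{0\le n\le N}\sum_{t<n}d(X_t),\qquad H=\sup_NH_N,\qquad w_N(x,u)=\mathbb P_x[H_N>u].$$

For $u<0$ we have $w_N(x,u)=1$. For $u\ge0$ we have $w_0(x,u)=0$, and the Markov property gives

$$w_{N+1}(x,u)=\sum_yP(x,y)\,w_N\bigl(y,u-d(x)\bigr).\tag{2}$$

Suppose that an $\varepsilon$-deficit supermartingale exists. Induction on $N$ gives $w_N\le r$, so $\mathbb P_x[H>u]\le r(x,u)$. The right-hand side tends to $0$ as $u\to\infty$. Thus $H<\infty$ almost surely, which implies $\liminf_NA_N\ge\rho-\varepsilon$. Taking $\varepsilon=1/m$ for all $m$ proves (AS).

Conversely, (AS) implies $\sum_{t<n}d(X_t)\to-\infty$ almost surely, so $H$ is almost surely finite. Let $\mu_x$ be its distribution under $\mathbb P_x$. Monotone convergence in (2) gives the required inequality, with equality. ∎

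**Example 6.3.** Let $\lambda>0$, and let $V\colon S\to[1,\infty)$ satisfy $e^{\lambda d(x)}(PV)(x)\le V(x)$ for all $x$. Then $r(x,u)=\min\{1,V(x)e^{-\lambda u}\}$ is the tail function of an $\varepsilon$-deficit supermartingale. Real-valued exponential certificates are thus a special case. ∎

For (E), ordinary finite-horizon dynamic programming already gives a complete certificate with countably many functions.

**Proposition 6.4.** *Claim (E) holds if and only if there are functions $v_N\colon S\to[0,\infty)$, for $N\ge0$, such that $v_0=0$, $v_{N+1}\le c+Pv_N$, and $\liminf_Nv_N(x)/N\ge\rho$ for every $x$.*

*Proof.* The first two conditions give $v_N(x)\le\mathbb E_x[\sum_{t<N}c(X_t)]$ by induction. These expectations themselves satisfy both conditions with equality. ∎

**Remark 6.5.** Fix an injection $\mathbb R^{\mathbb N}\to\mathbb R$ and label $x$ by the code of $(v_N(x))_N$. A test that decodes the labels can check Proposition 6.4 using a single function. The problem of [11] therefore has content only if the form of the inequalities is restricted. By Theorems 4.2 and 4.3, no implementation of this idea is a tame rule or a moment rule.

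**Remark 6.6.** The out-degree $2k+4$ in Theorem 4.2 is optimal up to a constant factor for Definition 2.2. On systems of out-degree at most $k$, a certificate with $k$ functions can copy each row of $P$ into the label of its state. The test checks the copy, and the side condition checks the claim.

## 7 Related Work

*Certificates for long-run averages.* The closest work is [11], which poses the problem and proves completeness for irreducible positive recurrent chains. Poisson inequalities and their growth conditions are surveyed in [6]. Counterexamples such as [7] concern the solvability of a particular equation, whereas our theorems concern whole classes of rules. For irreducible chains with bounded costs, [11] and Theorem 4.2 together determine which of the three recurrence types admit a complete tame rule.

*Supermartingales for termination and $\omega$-regular properties.* The rule of [14] builds on the recurrence criterion of [17] and on the proof rule of [16]. Streett supermartingales were introduced in [2]. Kura and Unno [12] proved that a real-valued variant is complete for positive recurrence, and that a distribution-valued variant is complete for all almost-sure Streett properties. Abate et al. [1] give complete supermartingale certificates for $\omega$-regular properties on countable state spaces. Theorem 6.2 adapts the least-fixed-point argument of [22, 12]. Theorem 5.1 shows that, for averages, no tame finite-dimensional certificate can replace these distributions.

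*Lower bounds for local verification.* Changing an instance while keeping its certificate valid is the standard cut-and-paste method for locally checkable proofs [10], where labels are measured in bits. Counting dimensions of real-valued messages goes back to work on informational size in economics [18] and on distributed computation [3]. Lemma 3.3 applies such a count to the suprema of admissible probabilities. Our credit stages, in which a gain is followed by a loss that rarely exceeds it, resemble the gadgets that Mayr and Munday [15] use for memory lower bounds in countable Markov decision processes. The sparse row in Theorem 4.3 comes from the usual argument behind Carathéodory's theorem [21]. For background on staged time scales in Markov chain theory, no result beyond the Borel–Cantelli lemmas and the strong Markov property [5, 19] is needed.

## 8 Conclusions and Future Work

We showed that the completeness theorem of [11] cannot be extended to null recurrent or transient chains by any tame rule or moment rule. Tame rules also fail for almost-sure averages and for one-counter specifications, while distribution-valued certificates are complete for almost-sure averages.

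Our counterexamples use an out-degree that grows with the number of functions. We leave open whether binary branching admits a complete tame rule with only local conditions. It would also be useful to identify classes of null recurrent programs for which finite templates, such as that of Example 6.3, suffice.
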